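\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\opt}{\mathrm{opt}}

\begin{document}

\title{TSP With a Universal Order: Constant Ratio Without Hyperbolicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the {\em universal} Traveling Salesman Problem one fixes a linear order on a metric space, an adversary then selects a finite set of sites, and the sites must be visited in the fixed order. Erschler and Mitrofanov proved that every hyperbolic group has an order whose tours are always within a constant factor of optimal. They left open whether any other finitely generated group has one. We show that such groups exist, even among finitely presented solvable groups. We construct orders of constant ratio on horocyclic products, and hence on the Baumslag--Solitar groups $BS(1,n)$ with $n\ge2$, on the lamplighter groups, and on $\Z^d\rtimes_A\Z$ for every hyperbolic matrix $A$. We also show that the Heisenberg group has no such order. It follows that Sol is the only Thurston geometry that is not Gromov hyperbolic and whose cocompact lattices have an order of constant ratio.
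\end{abstract}

\section{Introduction}

We consider a salesperson who must commit to an order of visits before learning which sites are to be visited. We are given a metric space $(X,d)$ and announce a linear order $\prec$ on $X$. An adversary, who knows $\prec$, picks a finite set $S=\{s_1\prec\cdots\prec s_k\}$, and we pay
$$\cost(S)=d(s_1,s_2)+\cdots+d(s_{k-1},s_k).$$
Let $\opt(S)$ be the length of a shortest path through $S$. The order has {\em ratio at most $c$} if $\cost(S)\le c\cdot\opt(S)$ for every finite $S$. It has {\em constant ratio} if this holds for some $c$. Using closed tours instead of paths changes $c$ by a factor of at most 2.

Trees have orders of constant ratio, and the Euclidean plane does not. For a finitely generated group with a word metric, the existence of such an order does not depend on the generators and is a quasi-isometry invariant. Erschler and Mitrofanov~\cite{EM1} proved that all hyperbolic groups have this property; in their terminology, the order ratio function is bounded. They left open whether the property characterizes hyperbolicity~\cite[Section 1]{EM1}:
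\begin{quote}
{\em Can a finitely generated group that is not hyperbolic have an order of constant ratio?}
\end{quote}

A simple example shows what an order has to avoid. An element of the lamplighter group $\Z_2\wr\Z$ consists of a finite set of lit lamps on $\Z$ and the position of a walker. In one step the walker moves by one unit or switches the lamp at its position. It is natural to sort by position, since a set of sites that the walker meets in one sweep is then toured optimally. But let $S$ consist of the $2k$ elements with position in $\{1,\ldots,k\}$ in which either no lamp or only lamp $0$ is lit. Then $\opt(S)\le 2k+1$, while the sorted tour returns to lamp $0$ once for each position and costs more than $k^2$. Our order alternates, at every scale, between sorting by position and grouping sites that are close.

In this paper we answer the question affirmatively. We give an order of constant ratio on a class of graphs called horocyclic products (Theorem~\ref{thm:main}). This yields such orders on $BS(1,n)$, on lamplighter groups, and on the polycyclic groups $\Z^d\rtimes_A\Z$ with $A$ hyperbolic (Theorem~\ref{thm:groups}). In particular, the one-relator group $\langle a,b\mid bab^{-1}=a^2\rangle$ is an example. We then rule out the Heisenberg group, which decides the matter for the fundamental groups of all closed geometric 3-manifolds (Theorem~\ref{thm:geometries}).

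Part of our argument resembles the analysis of the adversarial TSP by Citovsky, Mayer and Mitchell~\cite[Lemma 1.1 and Section 3]{CMM}. There one orders a family of regions, and an adversary picks a point in each. Whatever the adversary picks, a reference tour can reach it by a detour of twice the diameter of the region. For vertical unit segments, they show that the sum of these diameters can be charged to the optimum. We make similar detours at all scales at once, with the cells of a hierarchical partition as the regions. Paying for every cell would cost a constant times $\opt(S)$ {\em per scale}. We avoid this by running a vertical segment through each cell and paying for detours only when the sites leave the subcells that contain the segment. A structural theorem shows that all the segments needed, over all scales, fit in a set of size $O(\opt(S))$.

\subsubsection*{Related Work}

Platzman and Bartholdi~\cite{PB} showed that a space-filling curve orders the unit square with ratio $O(\log k)$ on sets of $k$ sites. Bertsimas and Grigni~\cite{BG} showed that this is tight for that curve. Hajiaghayi et al.~\cite{HKL} proved that every order on the $n\times n$ grid has ratio $\Omega((\log n/\log\log n)^{1/6})$, so $\Z^2$ has no order of constant ratio. For orders on the square, Kravaris~\cite{Kr} obtained the lower bound $\Omega(\sqrt{\log k/\log\log k})$. Jia et al.~\cite{Jia} introduced the problem for general metrics, and Schalekamp and Shmoys~\cite{SS} solved it for tree metrics.

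The closest work is that of Erschler and Mitrofanov. In~\cite{EM1} they obtain constant ratio for hyperbolic graphs of bounded degree. They also give non-hyperbolic metric spaces of constant ratio, glued from trees or hyperbolic spaces, but no group. In~\cite{EM2} they obtain ratio $O(\log k)$ for every space of finite Assouad--Nagata dimension. To our knowledge, no bound better than $O(\log k)$ was known for the groups of Theorem~\ref{thm:groups}.

The description of these groups as horocyclic products is classical; see Woess~\cite{Wo}. Boxes similar to our cells, and the principle that a path of nearly monotone height stays near a vertical geodesic, appear in the work of Eskin, Fisher and Whyte~\cite{EFW} on quasi-isometric rigidity. Prolonging segments in order to pay for later detours is an idea from Jones's traveling salesman theorem~\cite{Jo}.

\subsubsection*{Preliminaries}

Graphs carry the shortest-path metric with unit edge lengths, and need not be locally finite. If a walk visits the points of $S$ in the order $\prec$, then its length is at least $\cost(S)$, by the triangle inequality. We use the following detour bound, which is similar to one in~\cite{CMM}.

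\begin{lemma}\label{lem:detour}
Suppose that the vertices $a,b$ and the endpoints of the walks $W_1,\ldots,W_m$ all lie in a region of diameter at most $\Delta$. For any prescribed order of these walks, there is a walk from $a$ to $b$ that traverses them in that order and has length at most $\sum_i|W_i|+(m+1)\Delta$.
\end{lemma}

\begin{proof}
Join $a$, the walks, and $b$ by $m+1$ shortest paths.
\end{proof}

A metric space is {\em uniformly discrete} if its nonzero distances are bounded away from zero. Vertex sets of connected graphs and finitely generated groups are examples.

\begin{lemma}[{\cite[Section 2]{EM1}}]\label{lem:qi}
Let $Y\to X$ be a quasi-isometric embedding between uniformly discrete spaces. If $X$ has an order of constant ratio, then so does $Y$.
\end{lemma}

A {\em contracting system of multiplicity $D$} is a set $N$ together with a metric $\rho_t$ and a partition $\Q_t$ of $N$ for each $t\in\Z$, subject to the conditions below. The members of $\Q_t$ are the {\em cubes of level $t$}.
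\begin{enumerate}
\item $\rho_{t+1}\le\rho_t/2$.
\item Each cube of level $t$ lies in a cube of level $t+1$, called its {\em parent}.
\item Each cube of level $t$ has $\rho_t$-diameter at most 1.
\item Each closed $\rho_t$-ball of radius 1 meets at most $D$ cubes of level $t$.
\end{enumerate}
The basic example is $N=\R$ with $\rho_t(x,y)=2^{-t}|x-y|$ and the half-open dyadic intervals of length $2^t$. Here $D=3$.

The {\em horocyclic product} of two contracting systems $(N,\rho_t,\Q_t)$ and $(N',\rho'_t,\Q'_t)$ is the graph $X$ with vertex set $N\times N'\times\Z$ and two kinds of edges. A {\em vertical} edge joins $(\xi,\eta,t)$ to $(\xi,\eta,t+1)$. A {\em horizontal} edge joins distinct vertices $(\xi,\eta,t)$ and $(\tilde\xi,\tilde\eta,t)$ whenever
$$\rho_t(\xi,\tilde\xi)\le1\quad\text{and}\quad\rho'_{-t}(\eta,\tilde\eta)\le 1.$$
We call $t$ the {\em height}. Any change of $\xi$ takes one step at a sufficiently large height, and any change of $\eta$ takes one step at a sufficiently negative height. Thus $X$ is connected.

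A pair $(\xi,\eta)$ determines the {\em vertical line} $\{(\xi,\eta)\}\times\Z$. A {\em vertical segment} is the part of a vertical line over a finite interval of heights, and its {\em size} is its number of vertices. The line $(\xi,\eta)$ is {\em $w$-near} the vertex $(\tilde\xi,\tilde\eta,h)$ if
$$\rho_{h+w}(\xi,\tilde\xi)\le1\quad\text{and}\quad\rho'_{-h+w}(\eta,\tilde\eta)\le1.$$
A {\em scale} is one of the numbers $1,2,4,\ldots$.

\section{Constant Ratio for Horocyclic Products}

In this section $X$ is the horocyclic product of two contracting systems of multiplicity $D$. We define a hierarchy of cells and an order compatible with it. We then prove that the cells met by a walk can all be crossed by vertical segments that together occupy little space. Finally, we turn these segments into a tour.

\subsection{The Cells and the Order}

Let $r$ be a scale and let $a$ be an integer multiple of $r$. A {\em cell of scale $r$} is a set
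$$C=Q\times Q'\times I,\qquad I=\{a,\ldots,a+r-1\},\quad Q\in\Q_{5r+a},\quad Q'\in\Q'_{5r-a}.$$
The cells of scale $r$ partition $X$. If $r\ge2$ and $\tilde a\in\{a,a+r/2\}$, then $5r/2+\tilde a\le 5r+a$ and $5r/2-\tilde a\le5r-a$. Hence $C$ is a union of cells of scale $r/2$, its {\em children}. A child is {\em lower} or {\em upper} according to the half of $I$ that it occupies.

\begin{lemma}\label{lem:diam}
A cell of scale $r$ has diameter at most $23r$ in $X$.
\end{lemma}

\begin{proof}
To travel between two vertices of the cell, climb to height $a+5r$ and change the first coordinate. Then descend to height $a-5r$, change the second coordinate, and climb to the target. This takes at most $5r+1+10r+1+6r\le 23r$ steps.
\end{proof}

For each cell of scale at least 2, fix a linear order of its children in which {\em every lower child precedes every upper child}. For each cell of scale 1, fix any linear order of its vertices. Two vertices that lie in a common cell are compared using the order fixed for the smallest such cell. Lying in a common cell is an equivalence relation, and we order its classes arbitrarily, one after another. This defines a linear order $\prec$ on $X$ in which every cell is an interval.

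An {\em atom} is a set $Q\times Q'\times\{t\}$ with $Q\in\Q_t$ and $Q'\in\Q'_{-t}$. The atoms partition $X$, and every cell is a union of atoms. Let $Z$ be a set of atoms. A {\em $Z$-crossing} of the cell $Q\times Q'\times I$ is a vertical segment $\{(\xi,\eta)\}\times I$, with $\xi\in Q$ and $\eta\in Q'$, all of whose vertices lie in atoms of $Z$. Any one cell of scale $r$ can be given a crossing by adding $r$ atoms to $Z$.

\subsection{Vertical Segments and a Structural Theorem}

Fix a walk $x_0,\ldots,x_L$ in $X$ with $L\ge1$, and write $x_i=(\xi_i,\eta_i,h_i)$. Let $R$ be the scale with $L\le R<2L$. Throughout this subsection, scales range from 1 to $R$.

We first cut the walk into pieces on which the height is nearly monotone. The quantity $\Psi$ in the proof is a form of the truncated variation~\cite{Lo}.

\begin{lemma}\label{lem:blocks}
For each scale $s$, the index interval $[0,L]$ can be cut into $n_s$ intervals, called $s$-blocks, with consecutive blocks sharing an endpoint, so that:
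\begin{description}
\item[(i)] each $s$-block has at most $2^s$ steps and, if $s<R$, lies in a $2s$-block;
\item[(ii)] if $i\le j\le k$ lie in one $s$-block, then $\min(h_i,h_k)-s\le h_j\le\max(h_i,h_k)+s$;
\item[(iii)] $\sum_s s\,n_s\le14L$.
\end{description}
\end{lemma}

\begin{proof}
For real $s>0$ let
$$\Psi(s)=\max\Big\{\sum_{l=1}^m|h_{i_l}-h_{i_{l-1}}|-ms\ :\ m\ge1,\ 0=i_0<\cdots<i_m=L\Big\}.$$
For each scale $s$ fix a maximizing sequence, and let $m_s$ be its value of $m$. Using the same sequence at $s/2$ gives $\Psi(s/2)\ge\Psi(s)+m_ss/2$. Since $\Psi(1/2)\le L$ and $\Psi(R)\ge-R$, these inequalities telescope to
$$\sum_s s\,m_s\le2(L+R)\le 6L.$$

Let $u<v$ be consecutive terms of the maximizing sequence for $s$, and suppose that $h_u\le h_v$. If $u\le i<j\le v$ and $h_i-h_j>s$, then inserting $i$ and $j$ increases the sum of height differences by more than $2s$ and increases $m$ by at most 2. This contradicts maximality. So the height never drops by more than $s$ within $[u,v]$. Symmetrically, if $h_u\ge h_v$, it never rises by more than $s$. In either case (ii) holds on $[u,v]$.

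Define the $s$-blocks by cutting at all multiples of $2^s$ and at all terms of the maximizing sequences of the scales $s'\ge s$. Then (i) and (ii) hold, and $n_s\le L2^{-s}+\sum_{s'\ge s}m_{s'}$. Therefore $\sum_s s\,n_s\le2L+2\sum_{s'}s'm_{s'}\le14L$.
\end{proof}

Each block stays near one vertical line. We cannot afford a segment along the whole of every block. The next lemma shows that short segments at its lowest and highest points suffice.

\begin{lemma}\label{lem:segments}
There is a family $\mathcal V$ of vertical segments, of total size at most $644L$, with the following property. For every index $i$ and scale $r$, some segment of $\mathcal V$ covers all heights in $[h_i-6r,h_i+6r]$ and lies on a line that is $3r$-near $x_i$.
\end{lemma}

\begin{proof}
For each $s$-block $J$ choose indices $p,q\in J$ of minimum and maximum height, respectively. Call the line $(\xi_p,\eta_q)$ the {\em axis} of $J$.

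\begin{claim}\label{cl:axis}
The axis of an $s$-block $J$ is $2s$-near $x_i$ for every $i\in J$.
\end{claim}

\begin{proof}
Between the indices $p$ and $i$ the walk takes at most $2^s$ steps. By Lemma~\ref{lem:blocks}(ii), they all occur at heights at most $h_i+s$. So each changes the first coordinate by at most $2^{-s}$ in the metric $\rho_{h_i+2s}$, and $\rho_{h_i+2s}(\xi_p,\xi_i)\le1$. Between $q$ and $i$ the heights are at least $h_i-s$, and the same argument gives $\rho'_{-h_i+2s}(\eta_q,\eta_i)\le1$.
\end{proof}

For each scale $s$ and each $s$-block, put into $\mathcal V$ the two segments of its axis over $[h_p-11s,h_p+11s]$ and $[h_q-11s,h_q+11s]$. Their total size is at most $\sum_s46s\,n_s\le644L$.

Now fix $i$ and $r$. Choose nested blocks $J_r\subseteq J_{2r}\subseteq\cdots\subseteq J_R$ containing $i$, where $J_s$ is an $s$-block, and let $(\xi^s,\eta^s)$ be the axis of $J_s$. Say that $i$ is {\em deep} in $J_s$ if the indices $p,q$ of that block satisfy
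$$h_p+5s\le h_i\le h_q-5s.$$
The index $i$ is not deep in $J_R$, since all heights on the walk differ by at most $L\le R$. Let $s^*\ge r$ be the smallest scale at which $i$ is not deep. Then $h_i$ is within $5s^*$ of the minimum or maximum height of $J_{s^*}$. So one of the two segments of $J_{s^*}$ covers $[h_i-6r,h_i+6r]$.

It remains to show that the axis of $J_{s^*}$ is $3r$-near $x_i$. Let $r\le s<s^*$, and let $p,q$ be the indices chosen for $J_s$. Both lie in $J_{2s}$, so Claim~\ref{cl:axis} gives
$$\rho_{h_p+4s}(\xi^{2s},\xi^s)\le1,\qquad\rho'_{-h_q+4s}(\eta^{2s},\eta^s)\le1.$$
As $i$ is deep in $J_s$, it follows that $\rho_{h_i}(\xi^{2s},\xi^s)\le2^{-s}$ and $\rho'_{-h_i}(\eta^{2s},\eta^s)\le2^{-s}$. Summing over $s$ gives $\rho_{h_i}(\xi^{s^*},\xi^r)\le1$ and $\rho'_{-h_i}(\eta^{s^*},\eta^r)\le1$. Together with Claim~\ref{cl:axis} for $J_r$, this yields
$$\rho_{h_i+2r}(\xi^{s^*},\xi_i)\le2,\qquad\rho'_{-h_i+2r}(\eta^{s^*},\eta_i)\le2.$$
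Raising both levels by $r\ge1$ completes the proof.
\end{proof}

A line that is near a vertex may still miss the cell of that vertex, because a cube boundary can separate them. We deal with this using the bounded multiplicity of the cubes.

\begin{lemma}\label{lem:companions}
Let $\sigma=\{(\xi,\eta)\}\times H$ be a vertical segment. Call a cell of scale $r$ {\em attached} to $\sigma$ if it contains a vertex $x$, of height $h$, such that $(\xi,\eta)$ is $3r$-near $x$ and $H$ contains all heights in $[h-6r,h+6r]$. There is a set $Z_\sigma$ of at most $21D^2|H|$ atoms such that every attached cell, of every scale, has a $Z_\sigma$-crossing.
\end{lemma}

\begin{proof}
For each $t\in H$, take the cubes of level $t$ that meet the closed $\rho_t$-ball of radius 1 about $\xi$. Let $F$ be the collection of these cubes, with cubes of different levels regarded as distinct. If a cube of level $t<\max H$ is in $F$, then so is its parent. Thus $F$ is a forest with at most $D$ nodes per level. Define $F'$ in the same way from $\eta$, using the levels $-t$ for $t\in H$. The {\em depth} of a node is the number of edges on a longest descending path from it in its forest.

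We first put into $Z_\sigma$ all atoms $P\times P'\times\{t\}$ with $P\in F$ of level $t$ and $P'\in F'$ of level $-t$. There are at most $D^2|H|$ of them.

Let $C=Q\times Q'\times I$ be an attached cell, with $I=\{a,\ldots,a+r-1\}$, and let $x=(\tilde\xi,\tilde\eta,h)$ be as in the statement. We have $4r+a\ge h+3r$ and $4r-a\ge-h+3r$, and $H$ contains all heights in $[a-5r,a+5r]$. So the cube of level $4r+a$ containing $\tilde\xi$ is in $F$, and the cube of level $4r-a$ containing $\tilde\eta$ is in $F'$. Hence $Q\in F$ and $Q'\in F'$, and both have depth at least $r$. There are two cases.

Case 1: Both depths are at least $6r$. Choose $\hat\xi$ in a descendant of $Q$ in $F$ of level $a-r$. Choose $\hat\eta$ in a descendant of $Q'$ in $F'$ of level $-a-r$. For every $t\in I$, the cube of level $t$ containing $\hat\xi$ is in $F$, and the cube of level $-t$ containing $\hat\eta$ is in $F'$. Therefore $\{(\hat\xi,\hat\eta)\}\times I$ is already a crossing of $C$.

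Case 2: One of the depths lies in $[r,6r)$. We add $r$ atoms to $Z_\sigma$ to give $C$ a crossing.

To count the atoms added in Case 2, let $\nu_k$ and $\nu'_k$ be the numbers of nodes of depth exactly $k$ in $F$ and $F'$. A node of depth $k+1$ has a child of depth $k$, so $\nu_k$ is nonincreasing in $k$. Hence
$$\sum_{r\text{ a scale}}r\,\nu_r\le2\sum_{k\ge1}\nu_k\le2D|H|,$$
and likewise for $\nu'$.

Suppose that $Q$ has depth in $[r,6r)$. A longest descending path from $Q$ reaches a node of depth exactly $r$ in fewer than $5r$ steps. The level of $Q$ is a multiple of $r$, so each node is reached in this way from at most five such cubes $Q$. The level of $Q$ determines $I$, and there are then at most $D$ choices for $Q'\in F'$. The same count applies with the two factors exchanged. So at most $5D(\nu_r+\nu'_r)$ cells of scale $r$ fall under Case 2, and they contribute at most
$$\sum_r5Dr(\nu_r+\nu'_r)\le20D^2|H|$$
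atoms in total.
\end{proof}

\begin{theorem}\label{thm:structure}
There is a set $Z$ of at most $13524\,D^2L$ atoms such that every cell of scale at most $R$ that meets the walk $x_0,\ldots,x_L$ has a $Z$-crossing.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:segments}, every such cell is attached to a segment of $\mathcal V$. Let $Z=\bigcup_{\sigma\in\mathcal V}Z_\sigma$. By Lemma~\ref{lem:companions}, $|Z|\le21D^2\cdot644L$.
\end{proof}

\subsection{Extracting a Tour}

We now treat the cells as uncertainty regions. For a cell $C$, let $z(C)$ be the number of atoms of $Z$ contained in $C$. A crossing of a cell of scale $r$ uses $r$ of these atoms. The remaining $z(C)-r$ atoms pay for the detours at all scales above 1 inside $C$.

\begin{lemma}\label{lem:tour}
Let $S\subseteq X$ be finite, and let $Z$ be a finite set of atoms such that every cell of scale at most $R$ that meets $S$ has a $Z$-crossing. Let $C$ be any cell of scale $r\le R$ with a $Z$-crossing $\sigma$. Then there is a walk from the bottom of $\sigma$ to the top of $\sigma$ that visits $S\cap C$ in the order $\prec$ and has length at most
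$$(r-1)+185\,(z(C)-r)+46\,|S\cap C|.$$
\end{lemma}

\begin{proof}
The proof is by induction on $r$. Let $r=1$ and $k=|S\cap C|$; note that $z(C)\ge1$. If $k=0$, take the walk of length zero. Otherwise, Lemmas~\ref{lem:detour} and~\ref{lem:diam} give a walk of length at most $23(k+1)\le46k$.

Let $r\ge2$. The two halves of $\sigma$ are crossings of a lower child $C^-$ and an upper child $C^+$. Let $m$ be the number of other children that meet $S$. Each of these has a crossing, by hypothesis. Apply the induction hypothesis to these $m+2$ disjoint children, using the halves of $\sigma$ for $C^-$ and $C^+$. The resulting walks have total length at most
\begin{equation}\label{eq:children}
(m+2)\Big(\frac r2-1\Big)+185\Big(z(C)-r-\frac{mr}2\Big)+46\,|S\cap C|.
\end{equation}

Case 1: $m=0$. Since $C^-$ precedes $C^+$, we can join the two walks by the middle edge of $\sigma$. Adding 1 to (\ref{eq:children}) gives exactly the required bound.

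Case 2: $m\ge1$. We join the walks in the order of their cells, using Lemma~\ref{lem:detour}. This adds at most $23r(m+3)\le92mr$. The first term of (\ref{eq:children}) is at most $r-1+mr/2$. Since $92mr+mr/2=185mr/2$, the required bound follows.
\end{proof}

\begin{theorem}\label{thm:main}
On the horocyclic product of two contracting systems of multiplicity $D$, the order $\prec$ has ratio at most $3\cdot10^6D^2$.
\end{theorem}

\begin{proof}
Let $|S|\ge2$, and take a walk of length $L=\opt(S)$ through $S$. Then $|S|\le2L$. Let $R$ and $Z$ be as in Theorem~\ref{thm:structure}. The cells of scale $R$ that meet $S$ are intervals of $\prec$. Lemma~\ref{lem:tour} bounds the cost within each of them. Passing from the last site of one cell to the first site of the next costs at most $L\le R$. Summing over these cells,
$$\cost(S)\le\sum_C\big(2R+185(z(C)-R)+46|S\cap C|\big)\le185|Z|+46|S|\le3\cdot10^6D^2L.\qedhere$$
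\end{proof}

\section{Constant Ratio for Non-Hyperbolic Groups}

We pass from graphs to groups by the \v Svarc--Milnor lemma, in the following form (see~\cite[Section 5.4]{Loeh}). Let a group $G$ act by automorphisms on a connected graph $X$ with a base vertex $o$. Suppose that the action is {\em cobounded}: all vertices are within a fixed distance of the orbit $Go$. Suppose also that it is {\em proper}: the set $\{g:d(o,go)\le m\}$ is finite for every $m$. Then $G$ is finitely generated and quasi-isometric to $X$.

We need two sources of cubes. The second uses nested nets, as in the construction of Christ~\cite{Ch}.

\begin{lemma}\label{lem:cubes}
In each of the following cases there are partitions $\Q_t$ that make $(N,\rho_t)$ a contracting system of finite multiplicity.
\begin{description}
\item[(i)] The $\rho_t$ are ultrametrics with $\rho_{t+1}\le\rho_t/2$.
\item[(ii)] $N$ is a finite-dimensional normed space and $\rho_t(x,y)=\|M^t(x-y)\|$, where $M$ is an invertible linear map with $\|M\|\le1/2$.
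\end{description}
\end{lemma}

\begin{proof}
In case (i), take the closed $\rho_t$-balls of radius 1. Then $D=1$.

In case (ii), choose a lattice $\Lambda_0$ that comes within distance $1/4$ of every point of $N$, and let $\Lambda_t=M^{-t}\Lambda_0$. Let $\pi_t:\Lambda_t\to\Lambda_{t+1}$ send each point to a $\rho_{t+1}$-nearest point. For $x\in N$, the sets
$$E_t(x)=\{y\in\Lambda_t:\rho_t(x,y)\le1/2\}$$
are finite and nonempty. They satisfy $\pi_t(E_t(x))\subseteq E_{t+1}(x)$, because $1/4+1/4=1/2$. By K\"onig's lemma we can choose $y_t(x)\in E_t(x)$, for all $t\in\Z$, with $\pi_t(y_t(x))=y_{t+1}(x)$.

Let $\Q_t$ consist of the nonempty fibers of the map $y_t$. These partitions are nested, and their cubes have $\rho_t$-diameter at most 1. If a cube meets a $\rho_t$-ball of radius 1, its lattice point is within $3/2$ of the center. After applying $M^t$, the number of such points is at most the largest number of points of $\Lambda_0$ in a ball of radius $3/2$.
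\end{proof}

\begin{theorem}\label{thm:groups}
Each of the following finitely generated groups has an order of constant ratio and is not hyperbolic:
\begin{description}
\item[(a)] $BS(1,n)=\langle a,b\mid bab^{-1}=a^n\rangle$, for $n\ge2$;
\item[(b)] $\Z^d\rtimes_A\Z$, where $d\ge2$ and $A\in GL_d(\Z)$ has no eigenvalue of modulus 1;
\item[(c)] $F\wr\Z$, for a nontrivial finite group $F$.
\end{description}
The groups in {\rm(a)} and {\rm(b)} are finitely presented and metabelian.
\end{theorem}

\begin{proof}
The last sentence is standard. All the listed groups are amenable and not virtually cyclic. They are therefore not hyperbolic, since a hyperbolic group is virtually cyclic or contains a free group of rank 2. By Theorem~\ref{thm:main} and Lemma~\ref{lem:qi}, it suffices to give each group, or a subgroup of finite index, a proper cobounded action on a horocyclic product.

(a) The group consists of the maps $g(x)=n^kx+c$ with $k\in\Z$ and $c\in\Z[1/n]$. Let $N=\R$ and $\rho_t(x,y)=n^{-t}|x-y|$. Let $N'=\Z[1/n]$ and $\rho'_t(x,y)=n^{-t}|x-y|_n$, where
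$$|x|_n=\inf\{n^j:j\in\Z,\ n^jx\in\Z\}.$$
The $\rho'_t$ are ultrametrics, so Lemma~\ref{lem:cubes} applies to both factors. A horizontal edge at height $t$ changes $\xi$ by at most $n^t$ and changes $\eta$ by an element of $n^t\Z$. Thus $g\cdot(\xi,\eta,t)=(g(\xi),g(\eta),t+k)$ is an action by automorphisms.

Let $o=(0,0,0)$. Any vertex can be moved to height 0, then to $\eta=0$, and then by an integer translation into $[0,1)\times\Z\times\{0\}$. This set is within distance 1 of $o$, so the action is cobounded. If $go=(c,c,k)$ is within distance $m$ of $o$, then $|k|\le m$, $|c|\le mn^m$ and $c\in n^{-m}\Z$. So the action is proper.

(b) Write $\R^d=N\oplus N'$, where $N$ and $N'$ are the expanding and contracting subspaces of $A$. Replacing $A$ by a power replaces the group by a subgroup of finite index. We may therefore assume that $A^{-1}$ on $N$ and $A$ on $N'$ have norm at most $1/2$. Apply Lemma~\ref{lem:cubes}(ii) to these two maps.

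The horocyclic product has vertex set $\R^d\times\Z$. Distinct vertices $(v,t)$ and $(\tilde v,t)$ are adjacent exactly when $A^{-t}(v-\tilde v)$ lies in the product $K$ of the closed unit balls of $N$ and $N'$. Hence $(c,k)\cdot(v,t)=(A^kv+c,t+k)$ is an action by automorphisms. Every orbit meets $[0,1]^d\times\{0\}$, which is bounded in the graph because $K$ is a neighborhood of the origin. So the action is cobounded. A ball of the graph is a bounded subset of $\R^d\times\Z$, so it contains finitely many of the points $(c,k)\in\Z^d\times\Z$. So the action is proper.

(c) Let $N=N'$ be the group of finitely supported functions $\Z\to F$. For $f\ne\tilde f$, let $u$ and $u'$ be the largest and smallest positions at which they differ. Put $\rho_t(f,\tilde f)=2^{u-t}$ and $\rho'_t(f,\tilde f)=2^{-u'-t}$. These are ultrametrics. A horizontal edge at height $t$ may change $\xi$ at positions $\le t$ and $\eta$ at positions $\ge t$. With $\tau$ the right shift, the group acts by the automorphisms
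$$(f,k)\cdot(\xi,\eta,t)=(f\cdot\tau^k\xi,\ f\cdot\tau^k\eta,\ t+k).$$
Let $o=(1,1,0)$, where $1$ is the trivial function. The vertex $(\xi,\eta,t)$ is within distance 1 of the orbit point $(f,f,t)$, where $f$ agrees with $\xi$ at positions $>t$ and with $\eta$ elsewhere. If $(f,f,k)$ is within distance $m$ of $o$, then $|k|\le m$ and $f$ is supported in $[-m,m]$. So the action is cobounded and proper.
\end{proof}

\section{The Heisenberg Group and the Thurston Geometries}

The condition on the eigenvalues in Theorem~\ref{thm:groups}(b) cannot be dropped. For the identity matrix this follows from~\cite{HKL}. A unipotent $2\times2$ matrix other than the identity gives a lattice in the Heisenberg group, which we treat next. We use the method of collecting backtracks along a random line from~\cite{HKL,Kr}, taking the first point of each ball as the backtrack.

Let $\mathcal H=\mathbb C\times\R$, with the product $(z,t)(\tilde z,\tilde t)=(z+\tilde z,\,t+\tilde t+2\,\mathrm{Im}(z\overline{\tilde z}))$. Put $\Phi(z,t)=|z|^4+t^2$. We use the Kor\'anyi metric $d(x,y)=\Phi(x^{-1}y)^{1/4}$, with open unit ball $B$. The dilation $(z,t)\mapsto(\lambda z,\lambda^2t)$ multiplies distances by $\lambda$ and Lebesgue measure by $\lambda^4$. This measure is invariant under left and right translations. A {\em line segment} with midpoint $g$, unit direction $w\in\mathbb C$ and half-length $\ell$ is the path $s\mapsto g(sw,0)$, $|s|\le\ell$. It is an isometric copy of an interval.

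\begin{lemma}\label{lem:chords}
For every $\epsilon\in(0,1/8]$ there is $\delta>0$ with the following property. For each $p\in B$ there is a line segment of half-length $\ell\in[\delta/\epsilon,1]$ whose midpoint is within $\epsilon\ell$ of $p$ and whose closed $2\delta$-neighborhood lies in $B$.
\end{lemma}

\begin{proof}
It suffices to find, for each $p$ in the closure of $B$, a line segment in $B$ of half-length $\ell\le1$ whose midpoint is at distance less than $\epsilon\ell$ from $p$. Such a segment also works in a neighborhood of $p$. By compactness, finitely many segments then work for all $p$, and we choose $\delta$ small enough for each of them.

Interior points are immediate, so let $p=(z,t)$ with $\Phi(p)=1$. The derivative of $\Phi(p(sw,0))$ at $s=0$ is $4|z|^2\mathrm{Re}(z\bar w)+4t\,\mathrm{Im}(z\bar w)$. If $z\ne0$, this is a nonzero real linear form in $w$. Choose unit vectors $w$, on which it vanishes, and $w'$, on which it is negative. On the segment with midpoint $p(\epsilon\ell w'/2,0)$ and direction $w$ we have $\Phi=1-c\epsilon\ell+O(\ell^2)$ with $c>0$. This is less than 1 for small $\ell$.

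If $p=(0,\pm1)$, take the midpoint $(0,\pm(1-\epsilon^2\ell^2/4))$ and any direction. On this segment $\Phi\le\ell^4+1-\epsilon^2\ell^2/4$, which is less than 1 when $\ell<\epsilon/2$.
\end{proof}

\begin{lemma}\label{lem:nil}
For every $\epsilon\in(0,1/8]$ there is a finite set $\Lambda\subset\mathcal H$ such that, for every linear order on $\Lambda$, some $S\subseteq\Lambda$ with $|S|\ge 2$ has $\cost(S)\ge\opt(S)/(64\epsilon)$.
\end{lemma}

\begin{proof}
Take $\delta$ from Lemma~\ref{lem:chords} and put $\lambda=\delta/4$. The positive constants $c_1,c_2,c_3$ below depend only on $\epsilon$. For $j=1,\ldots,m$, choose a maximal $4\lambda^j$-separated subset of $B$. By a volume comparison it has at least $c_1\lambda^{-4j}$ points. The open balls of radius $\lambda^j$ about these points are the {\em balls of level $j$}. Let $\Lambda$ be the set of all the centers, and fix any order on $\Lambda$.

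For a ball $U$ of level $j$, let $p_U$ be the first point of $\Lambda\cap U$. Lemma~\ref{lem:chords}, translated and dilated to $U$, gives a line segment $\sigma_U$ for $p_U$. Its half-length $\ell_U$ lies in $[\delta\lambda^j/\epsilon,\lambda^j]$. Say that a line segment $\Gamma$ {\em follows} $U$ if it has a subsegment of half-length $\ell_U$ that is pointwise within $\delta\lambda^j$ of $\sigma_U$. The midpoint $q_U$ of this subsegment then satisfies $d(p_U,q_U)\le2\epsilon\ell_U$.

Choose $\Gamma$ of half-length 2, with midpoint $g$ uniform in the ball of radius 4 about the identity and with an independent uniform direction $w$. By uniform continuity and scaling, there is $\kappa\in(0,1)$, depending only on $\delta$, such that $\Gamma$ follows $U$ whenever the following two conditions hold:
\begin{enumerate}
\item $w$ is within $\kappa$ of the direction of $\sigma_U$;
\item for some $s\in[-1,1]$, the point $g(sw,0)$ is within $\kappa\lambda^j$ of the midpoint of $\sigma_U$.
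\end{enumerate}
For fixed $s$ and $w$, the proximity in the second condition has probability $(\kappa\lambda^j/4)^4$. For fixed $g$ and $w$, the values of $s$ that achieve it have measure at most $2\lambda^j$. By Fubini's theorem, $\Gamma$ follows $U$ with probability at least $c_2\lambda^{3j}$.

Let $W$ be the sum of $\ell_U$ over all followed balls. Its expectation is at least
$$\sum_{j=1}^m c_1\lambda^{-4j}\cdot c_2\lambda^{3j}\cdot\delta\lambda^j=c_3m.$$
We take $m\ge1/(c_3\epsilon)$, which does not depend on the order, and fix $\Gamma$ with $W\ge1/\epsilon$.

Discard a followed ball $U$ of level $j$ if $d(p_U,p_V)<\lambda^j$ for some followed ball $V$ of level $i<j$. The points $p_U$ of level $j$ are at least $2\lambda^j$ apart, so each $V$ causes at most one ball to be discarded per level. The half-lengths of these balls sum to at most $2\lambda^{i+1}\le\ell_V/2$. Hence the remaining balls satisfy $\sum\ell_U\ge W/2$, and their points $p_U$ are distinct. Let $S$ be the set of these points. Walking along $\Gamma$ with a detour to each of them gives
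$$\opt(S)\le4+4\epsilon W\le8\epsilon W.$$

We claim that $d(p_V,p_U)\ge\ell_U/2$ whenever $U,V$ are remaining balls and $p_V\prec p_U$. Let their levels be $j$ and $i$, respectively. If $i\le j$, the distance is at least $\lambda^j\ge\ell_U$.

If $i>j$, then $d(p_V,q_V)\le2\epsilon\ell_V\le\delta\lambda^j$. Suppose that $d(q_V,q_U)\le\ell_U$. Then $p_V$ is within $2\delta\lambda^j$ of $\sigma_U$ and so lies in $U$. This is impossible, since $p_U$ is the first point of $\Lambda\cap U$. Hence $d(q_V,q_U)>\ell_U$. As $\ell_V\le\ell_U$, we get $d(p_V,p_U)\ge\ell_U-4\epsilon\ell_U\ge\ell_U/2$, proving the claim.

Thus every point $p_U\in S$ other than the first is reached by a step of length at least $\ell_U/2$. Since $W\ge8$, we conclude that $\cost(S)\ge(W/2-1)/2\ge W/8$.
\end{proof}

\begin{theorem}\label{thm:geometries}
Let $M$ be a closed 3-manifold modeled on one of the eight Thurston geometries. Then $\pi_1(M)$ has an order of constant ratio if and only if the geometry is $S^3$, $S^2\times\R$, $\mathbb H^3$ or Sol.
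\end{theorem}

\begin{proof}
The group $\pi_1(M)$ is quasi-isometric to the model geometry. In the first three cases it is hyperbolic, and~\cite[Theorem B]{EM1} applies. In the case of Sol it is quasi-isometric to the lattice $\Z^2\rtimes_A\Z$ with $A=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, and Theorem~\ref{thm:groups} and Lemma~\ref{lem:qi} apply.

The geometries $\R^3$ and $\mathbb H^2\times\R$ contain Euclidean planes, and $\widetilde{SL}_2(\R)$ is quasi-isometric to $\mathbb H^2\times\R$ (see~\cite{Ri}). In these cases $\Z^2$ embeds quasi-isometrically in $\pi_1(M)$. By~\cite{HKL} and Lemma~\ref{lem:qi}, there is no order of constant ratio.

In the remaining case, Nil, there is a quasi-isometry $\mathcal H\to\pi_1(M)$, with some multiplicative constant $K$. Its restriction to a sufficiently large dilate of any finite set $\Lambda$ is $2K$-bi-Lipschitz. An order of ratio $c$ on $\pi_1(M)$ would therefore induce an order of ratio at most $4K^2c$ on every finite $\Lambda\subset\mathcal H$. This contradicts Lemma~\ref{lem:nil}.
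\end{proof}

{\em Remarks:} (1) If $N=\R^{d-1}$ with the metrics $2^{-t}\|x-y\|$, and $N'$ is a point, then the horocyclic product is quasi-isometric to $\mathbb H^d$. So Theorem~\ref{thm:main} includes the result of~\cite{EM1} for nets in hyperbolic space. (2) We have not tried to optimize the constants. (3) We do not characterize all groups of constant ratio. Natural next cases are $BS(2,3)$ and the mapping tori of Anosov automorphisms of non-abelian nilmanifolds.

\begin{thebibliography}{99}

\bibitem{BG}
Dimitris Bertsimas and Michelangelo Grigni.
\newblock Worst-case examples for the spacefilling curve heuristic for the {E}uclidean traveling salesman problem.
\newblock {\em Operations Research Letters}, 8:241--244, 1989.

\bibitem{Ch}
Michael Christ.
\newblock A $T(b)$ theorem with remarks on analytic capacity and the {C}auchy integral.
\newblock {\em Colloquium Mathematicum}, 60/61:601--628, 1990.

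\bibitem{CMM}
Gui Citovsky, Tyler Mayer, and Joseph S.~B. Mitchell.
\newblock {TSP} with locational uncertainty: The adversarial model.
\newblock arXiv:1705.06180, 2017.

\bibitem{EM1}
Anna Erschler and Ivan Mitrofanov.
\newblock Spaces that can be ordered effectively: virtually free groups and hyperbolicity.
\newblock arXiv:2011.01732.

\bibitem{EM2}
Anna Erschler and Ivan Mitrofanov.
\newblock Assouad--{N}agata dimension and gap for ordered metric spaces.
\newblock arXiv:2109.12181.

\bibitem{EFW}
Alex Eskin, David Fisher, and Kevin Whyte.
\newblock Coarse differentiation of quasi-isometries {I}: Spaces not quasi-isometric to {C}ayley graphs.
\newblock {\em Annals of Mathematics}, 176:221--260, 2012.

\bibitem{HKL}
Mohammad~T. Hajiaghayi, Robert Kleinberg, and Tom Leighton.
\newblock Improved lower and upper bounds for universal {TSP} in planar metrics.
\newblock In {\em Proc. 17th ACM-SIAM Symposium on Discrete Algorithms}, pages 649--658, 2006.

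\bibitem{Jia}
Lujun Jia, Guolong Lin, Guevara Noubir, Rajmohan Rajaraman, and Ravi Sundaram.
\newblock Universal approximations for {TSP}, {S}teiner tree, and set cover.
\newblock In {\em Proc. 37th ACM Symposium on Theory of Computing}, pages 386--395, 2005.

\bibitem{Jo}
Peter~W. Jones.
\newblock Rectifiable sets and the traveling salesman problem.
\newblock {\em Inventiones Mathematicae}, 102:1--15, 1990.

\bibitem{Kr}
Cosmas Kravaris.
\newblock Lower bounds for the universal {TSP} on the plane.
\newblock arXiv:2412.16448, 2024.

\bibitem{Lo}
Rafa{\l} {\L}ochowski.
\newblock On truncated variation of {B}rownian motion with drift.
\newblock {\em Bulletin of the Polish Academy of Sciences, Mathematics}, 56:267--281, 2008.

\bibitem{Loeh}
Clara L\"oh.
\newblock {\em Geometric Group Theory: An Introduction}.
\newblock Springer, 2017.

\bibitem{PB}
Loren~K. Platzman and John~J. Bartholdi III.
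\newblock Spacefilling curves and the planar travelling salesman problem.
\newblock {\em Journal of the ACM}, 36:719--737, 1989.

\bibitem{Ri}
Eleanor~G. Rieffel.
\newblock Groups quasi-isometric to $\mathbb H^2\times\R$.
\newblock {\em Journal of the London Mathematical Society}, 64:44--60, 2001.

\bibitem{SS}
Frans Schalekamp and David~B. Shmoys.
\newblock Algorithms for the universal and a priori {TSP}.
\newblock {\em Operations Research Letters}, 36:1--3, 2008.

\bibitem{Wo}
Wolfgang Woess.
\newblock What is a horocyclic product, and how is it related to lamplighters?
\newblock {\em Internationale Mathematische Nachrichten}, 224:1--27, 2013.

\end{thebibliography}

\end{document}
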